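\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title[Essentially Random Shifts]{Essentially Random Countable Markov Shifts Do Not Mix Slowly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study topologically mixing countable alphabet random subshifts with H\"older potentials, assuming neither big images, nor local compactness, nor a pressure gap. A part of the potential, the noise, is independent in time and vanishes at infinity in the alphabet. We prove a dichotomy. Either the noise changes the free energy by $o(\sqrt n)$, or every equilibrium state has quenched correlations of order at most $\exp(-M\sqrt{n/\log\log n})$, for every $M$. The second conclusion holds whenever a non-degenerate i.i.d.\ sequence, however small, is added to the potential on a single letter. The scale $\sqrt{n/\log\log n}$ is optimal. In particular, the polynomial rates of the deterministic theory do not survive such noise. For shifts with polynomial excursion weights it follows that an equilibrium state can exist only if there is a pressure gap.
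\end{abstract}

\maketitle

\section{Introduction}

For a deterministic mixing Markov shift with a H\"older potential, much is known about the speed at which an equilibrium state mixes. It is exponential if the alphabet is finite \cite{Bow75}, and also if it is countable and the shift is finitely irreducible \cite{MauU03}. For general countable shifts, Sarig \cite{Sar99} showed that the Ruelle--Perron--Frobenius theorem holds with a finite invariant measure exactly for positive recurrent potentials. Cyr and Sarig \cite{CS09} showed that there is a spectral gap exactly when the pressure exceeds the growth rate of the excursions from a fixed letter. Without this pressure gap, mixing can be slow. Every polynomial rate occurs \cite{Sar02,Gou04}, and such rates are characteristic of intermittent systems at a phase transition.

Random shifts with a finite alphabet were treated by Bogensch\"utz and Gundlach \cite{BG95}. Countable alphabets were considered by Denker, Kifer and Stadlbauer \cite{DKS08} and by Stadlbauer \cite{Sta10}, under conditions of the big images type. Mayer and Urba\'nski \cite{MU15} gave up big images. For a class of locally compact shifts, defined by explicit inequalities for the transfer operator, they constructed an invariant measure and proved exponential mixing. This raises the question of how the invariant measure of a general random shift can behave. One might expect the whole deterministic range of rates to reappear. Polynomial quenched bounds are indeed known for physical measures of random intermittent maps \cite{BBR19}.

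We show that this expectation fails as soon as the free energy feels the randomness. Let the potential contain an i.i.d.\ term which vanishes at infinity in the alphabet. Call this noise \emph{essential} if its effect on the logarithm of the $n$th partition function is not $o(\sqrt n)$. This is a version of the distinction between essentially random and quasi-deterministic systems due to Mayer, Skorulski and Urba\'nski \cite{MSU11}. Our main result, Theorem~\ref{thm:main}, says that under essential noise every equilibrium state has quenched mixing coefficients smaller than
\[
\exp\big(-M\sqrt{n/\log\log n}\,\big)
\]
for every $M$ and all large $n$. Nothing is assumed about return times or about the shape of the graph at infinity, and the remaining randomness may be any ergodic process. An arbitrary non-degenerate i.i.d.\ perturbation of the potential on one letter is enough (Theorem~\ref{thm:add}). The rate cannot be improved (Theorem~\ref{thm:sharp}). Finally, for a large class of shifts, essential noise rules out positive recurrence without a pressure gap (Theorem~\ref{thm:gap}).

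The mechanism goes back to Imry and Ma \cite{IM75} and to Aizenman and Wehr \cite{AW90}. A long excursion does not feel the noise, whereas the free energy of typical trajectories fluctuates by $\sqrt n$. If excursions cost less than that, they would often win. The closest earlier results concern renewal processes with explicit laws. Giacomin and Toninelli \cite{GT06} proved that disorder smooths the pinning transition for polynomial tails. Lacoin \cite{Lac17} proved that for tails $\exp(-n^\zeta)$ the first order transition disappears if $\zeta\le1/2$ and persists if $\zeta>1/2$. So the exponent $1/2$ was known to be critical in that model. To our knowledge, no mixing rate valid for all shifts has been obtained before, and the iterated logarithm is new.

The proof has three parts. We first couple Gibbs measures by exchanging pieces of trajectories, as in \cite{vdB93}, using a random bond representation of the potential in the spirit of Berbee \cite{Ber89}. We then bound the probability of one long excursion. For this we resample the noise with a small bias, and use L\'evy's conditional Borel--Cantelli lemma to obtain an almost sure bound without any loss. A Peierls estimate passes from one excursion to many. We do not address the existence of equilibrium states, and we do not know how far the independence of the noise can be relaxed.

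\section{Preliminaries: Random Shifts and Bounded Distortion}

Let $(Y,m_Y)$ and $(\Xi,p)$ be standard probability spaces, and let $\theta$ be an invertible ergodic measure preserving transformation of $Y$. Our base is
\[
X=Y\times\Xi^{\Z},\qquad m=m_Y\otimes p^{\Z},\qquad \theta\big(y,(\xi_k)_k\big)=\big(\theta y,(\xi_{k+1})_k\big).
\]
It is ergodic. For $x=(y,\xi)$ we call $y$ the \emph{background} and $\xi$ the \emph{noise}. We write $\PP$ and $\EE$ for probability and expectation with respect to $m$. Let $\cF_t$ be the $\sigma$-algebra generated by $y$ and by the $\xi_k$ with $k<t$. All $\sigma$-algebras are completed.

Let $E=\N$, fix a letter $a\in E$, and let $y\mapsto A(y)\in\{0,1\}^{E\times E}$ be measurable. A word $w_i\dots w_j$ is \emph{admissible} if $A_{w_kw_{k+1}}(\theta^ky)=1$ for $i\le k<j$. We denote by $E_x^\infty$ and $\Sigma_x$ the spaces of admissible sequences indexed by $\N$ and by $\Z$. The shift is $\sigma$, and $\hat\sigma(x,w)=(\theta x,\sigma w)$. The potential is a measurable family of functions
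\[
\Phi_x=\varphi_y+u_{y,\xi_0}:E_x^\infty\to\R .
\]
We assume the following throughout.

\begin{itemize}
\item[(A)] For all $b,b'\in E$ there is $N_{b,b'}$ such that, for every $y$ and every $n\ge N_{b,b'}$, some admissible word $w_0\dots w_n$ has $w_0=b$ and $w_n=b'$.
\item[(B)] There are $H,\alpha>0$ such that $|\Phi_x(\omega)-\Phi_x(\tau)|\le He^{-\alpha r}$ whenever $\omega$ and $\tau$ have the same first $r\ge1$ letters.
\item[(C)] There are numbers $U_b$, with $U_b\to0$ as $b\to\infty$, such that $|u_{y,\xi_0}|\le U_b$ on the cylinder $[b]$. We put $U=\max_bU_b$.
\item[(D)] The partition functions defined below are finite.
\end{itemize}

Conditions (A) and (B) are the mixing and H\"older conditions of \cite{MU15}, and (D) follows from the summability assumed there.

For $w\in\Sigma_x$ put $\Phi_k(w)=\Phi_{\theta^kx}(w_kw_{k+1}\dots)$. For $r\ge0$ let $\Phi_k^r(w)$ be the infimum of $\Phi_{\theta^kx}$ on the cylinder $[w_k\dots w_{k+r}]$. The \emph{weight} of an admissible word $w_i\dots w_j$ is $\exp\sum_{i\le k<j}\Phi_k^{j-k}(w)$. The \emph{partition function} $Z_{i,j}^{bb'}(x)$ is the total weight of the words with $w_i=b$ and $w_j=b'$. When it is positive, $Q_{i,j}^{bb'}$ denotes the probability on these words proportional to their weights. Both are $\cF_j$-measurable. We abbreviate $Z_n=Z_{0,n}^{aa}$.

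Given $w\in\Sigma_x$ and $i<j$, consider the sequences $w'\in\Sigma_x$ which agree with $w$ outside the open interval $(i,j)$. Let $\gamma_{i,j}(\cdot\,|w)$ be the probability on them which is proportional to $\exp\sum_{k\in\Z}(\Phi_k(w')-\Phi_k(w))$. Summing the geometric series in (B) gives the following.

\begin{lem}\label{lem:dist}
There is $B=B(H,\alpha)$ such that, as laws of the word in $(i,j)$,
\[
B^{-1}Q_{i,j}^{w_iw_j}\le\gamma_{i,j}(\cdot\,|w)\le B\,Q_{i,j}^{w_iw_j}.
\]
\end{lem}

\section{Gibbs States and Essential Noise}

\begin{dfn}
A probability on $\Sigma_x$ is a \emph{Gibbs measure for $x$} if, for all $i<j$, its conditional law given the letters outside $(i,j)$ is $\gamma_{i,j}$. An \emph{invariant Gibbs state} is a $\hat\sigma$-invariant probability $\mu$ with marginal $m$ whose disintegration $\mu_x$ is a Gibbs measure for $m$-a.e.\ $x$.
\end{dfn}

We identify an invariant measure of the one-sided random shift with its natural extension. Two classes of such measures are usually considered. An \emph{equilibrium state} has finite fiber entropy $h_\mu$ and maximizes $h_\mu+\int\Phi\,d\mu$ among the invariant measures with marginal $m$ for which $\Phi$ is integrable. An \emph{RPF measure} is a family of probabilities $\mu_x=\rho_x\nu_x$ with
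\[
\cL_x^*\nu_{\theta x}=\lambda_x\nu_x,\qquad \cL_x\rho_x=\lambda_x\rho_{\theta x}.
\]
Here $\cL_xf(\omega)=\sum_{\sigma\tau=\omega}e^{\Phi_x(\tau)}f(\tau)$, and $\log\rho_x$ satisfies a bound of the form (B). The measures constructed in \cite{MU15} are of this kind. The next proposition is an adaptation of the Lanford--Ruelle theorem \cite{LR69}. It does not use (C).

\begin{prop}
RPF measures and equilibrium states are invariant Gibbs states.
\end{prop}

\begin{proof}
Let $\mu$ be an RPF measure and let $l\le i$. Condition on the letters $w_k$ with $k\ge l$ and $k\notin(i,j)$. By conformality, the law of the word in $(i,j)$ is proportional to $\rho_{\theta^lx}(w_lw_{l+1}\dots)\exp\sum_{l\le k<j}\Phi_k(w)$. As $l\to-\infty$ this law tends to $\gamma_{i,j}$, and martingale convergence concludes the argument.

Let now $\mu$ be an equilibrium state. Fix $L\ge2$, $K>0$ and a finite set $F\subset E$. Call the window $(k,k+L)$ \emph{active} if $w_k,\dots,w_{k+L}\in F$ and $|\Phi_{\theta^lx}|\le K$ on $[b]$ for all $b\in F$ and $k\le l\le k+L$. When $(0,L)$ is active, let $\pi$ be $\gamma_{0,L}$ conditioned on words with letters in $F$. As $L$, $K$ and $F$ are arbitrary, it suffices to show that $\pi$ is the conditional law of the word in $(0,L)$ given $x$, activity, and the other letters.

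For $T>L$ consider the windows $(kT,kT+L)$, $k\in\Z$. Let $\mathcal O_T$ be generated by $x$, by the set of active windows, and by the letters outside the active windows. Let $\pi_T$ be $\pi$ evaluated after filling each active window with its lexicographically first admissible word over $F$. Then $\pi_T$ is $\mathcal O_T$-measurable, and $\log(\pi_T/\pi)\to0$ uniformly as $T\to\infty$, by (B). Refill the active windows independently, according to the translates of $\pi_T$. This produces a $\hat\sigma^T$-invariant measure $\mu'$ which agrees with $\mu$ on $\mathcal O_T$.

Let $\pi'_T$ be the conditional law under $\mu$ of the word in $(0,L)$, given $\mathcal O_T$ and the words in the earlier windows. The integrals below are over the event that $(0,L)$ is active. By the Abramov--Rokhlin formula, passing from $\mu$ to $\mu'$ changes the fiber entropy of $\hat\sigma^T$ by $\int(\Ent\pi_T-\Ent\pi_T')\,d\mu$. Changing the windows one at a time and using invariance, we see that the mean of $\sum_{0\le k<T}\Phi_k$ changes by
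\[
\int\sum_v\big(\pi_T(v)-\pi'_T(v)\big)\log\pi_T(v)\,d\mu+o(1).
\]
The total change is therefore $\int\sum_v\pi'_T(v)\log(\pi'_T(v)/\pi_T(v))\,d\mu+o(1)$. It is not positive, because the average of the $T$ shifts of $\mu'$ competes with $\mu$. By Pinsker's inequality, $\pi_T'-\pi_T\to0$ in $L^1$. By martingale convergence, $\pi'_T$ tends to the conditional law in question.
\end{proof}

\begin{dfn}
Let $\tilde x$ be obtained from $x$ by resampling $\xi_0,\dots,\xi_{n-1}$ independently. The noise is \emph{inessential} if
\[
\frac1{\sqrt n}\log\frac{Z_n(\tilde x)}{Z_n(x)}\longrightarrow0\quad\text{in probability}.
\]
Otherwise it is \emph{essential}.
\end{dfn}

Changing one $\xi_k$ changes $\log Z_n$ by a bounded amount. So, if $Y$ is a point, Azuma's inequality shows that the noise is inessential exactly when $\operatorname{Var}(\log Z_n)=o(n)$.

\section{Main Theorems}

Let $\mu$ be an invariant Gibbs state. For $i<j$ let $\beta_x(i,j)$ be the total variation distance, that is the supremum over events, between the law of $\big((w_k)_{k\le i},(w_k)_{k\ge j}\big)$ under $\mu_x$ and the product of its two marginals. For $n\ge16$ put
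\[
\Lambda(n)=\sqrt{n/\log\log n}.
\]

\begin{thm}\label{thm:main}
Assume {\rm(A)--(D)} and let $\mu$ be an invariant Gibbs state. If the noise is essential, then for $m$-a.e.\ $x$
\begin{equation}\label{eq:rate}
\lim_{n\to\infty}\frac1{\Lambda(n)}\log\max_{|i|\le n}\beta_x(i,i+n)=-\infty .
\end{equation}
\end{thm}

Let $\|f\|_\alpha$ be the sum of $\|f\|_\infty$ and of the best constant $H$ for $f$ in (B). Approximating $f$ by a function of its first $\lfloor n/2\rfloor$ letters gives the following.

\begin{cor}
In the setting of Theorem~\ref{thm:main}, for every $M>0$ there is an a.e.\ finite function $C_M$ such that
\[
\big|\Cov_{\mu_x}(f,g\circ\sigma^n)\big|\le C_M(x)\,e^{-M\Lambda(n)}\|f\|_\alpha\|g\|_\infty
\]
for all $n\ge16$, all $f$ on $E_x^\infty$ and all measurable $g$ on $E^\infty_{\theta^nx}$. For an RPF measure and $\hat\cL_x=\lambda_x^{-1}\cL_x$, this means that
\[
\big\|\hat\cL^n_x(f\rho_x)-\mu_x(f)\rho_{\theta^nx}\big\|_{L^1(\nu_{\theta^nx})}\le C_M(x)\,e^{-M\Lambda(n)}\|f\|_\alpha .
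\]
\end{cor}

For additive noise there is no hypothesis left to check.

\begin{thm}\label{thm:add}
Let a random shift and a potential $\varphi_y$ over $Y$ satisfy {\rm(A)}, {\rm(B)} and {\rm(D)}. Let $(g_k)$ be i.i.d.\ real random variables, independent of $y$ and not almost surely constant. Then every invariant Gibbs state of $\varphi_y+g_0\one_{[a]}$ satisfies \eqref{eq:rate}.
\end{thm}

\begin{thm}\label{thm:sharp}
Let $M_n\to\infty$. There is a system as in Theorem~\ref{thm:add}, with standard Gaussian $g_k$, which has an invariant Gibbs state such that for $m$-a.e.\ $x$
\[
\Cov_{\mu_x}\big(\one_{[a]},\one_{[a]}\circ\sigma^n\big)\ge e^{-M_n\Lambda(n)}\quad\text{for infinitely many }n.
\]
\end{thm}

For the last theorem let $Y$ be a point, and let $u$ vanish outside the cylinders $[b]$, $b\in F$, for some finite set $F$. Let $Z_n^*$ be the total weight, computed with $\varphi$, of the words $w_0\dots w_n$ whose only letters in $F$ are $w_0$ and $w_n$. Put
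\[
P=\lim_{n\to\infty}\frac1n\EE\log Z_n,\qquad P^*=\limsup_{n\to\infty}\frac1n\log Z_n^*.
\]
The first limit exists by superadditivity. We assume that both numbers are finite.

\begin{thm}\label{thm:gap}
Suppose that, for some $C$, we have $Z_n^*\ge e^{nP^*-C\sqrt n}$ for infinitely many $n$. Suppose that the noise is essential, or that $u=\xi_0\one_{[a]}$ with $\xi_0$ real, bounded and not almost surely constant. If there is an invariant Gibbs state, then $P>P^*$.
\end{thm}

\begin{rem}
Condition {\rm(C)} cannot be dropped. A noise $u=\xi_0$ which does not depend on the trajectory is essential, but it leaves the Gibbs states unchanged.
\end{rem}

\section{Examples}

\subsection{Renewal shifts}
Let the allowed transitions be $n\to n-1$ and $0\to n$, and let $K$ be a strictly positive probability vector on $\{1,2,\dots\}$. Put $\varphi=\log K(1)$ on $[0]$ and $\varphi=\log(K(n+1)/K(n))$ on $[n]$, $n\ge1$. Then $Z_n^*=K(n)$ for $F=\{0\}$. If $K(n)\sim cn^{-2-s}$ with $s>0$, then $\varphi$ has an RPF measure, no pressure gap, and correlations of order $n^{-s}$ \cite{Sar02,Gou04}.

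Adding $(h+\xi_0)\one_{[0]}$, with $\xi_0$ bounded and non-degenerate, gives the disordered pinning model. Theorem~\ref{thm:add} applies for every $K$ and every $h$, including the critical one. If $K(n)\ge e^{-C\sqrt n}$ infinitely often, then by Theorem~\ref{thm:gap} there is no invariant Gibbs state at any $h$ with $P=0$. No regularity of $K$ is required.

\subsection{Random walks in random potentials}
Consider lazy nearest neighbour paths on $\Z^d$, with the potential $\psi(w_0,w_1)+g(0,w_0)$. Here $\psi$ is deterministic, and the $g(k,z)$ are i.i.d.\ and non-degenerate. We assume that $\psi$ has uniformly bounded oscillation in its second variable. Strongly pinned models of this kind were studied in \cite{BK10}. Take $(g(k,0))_k$ as the noise and put the other variables in the background. Theorem~\ref{thm:add} shows that every invariant Gibbs state satisfies \eqref{eq:rate}, however weakly $\psi$ confines the path.

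\subsection{Inessential noise}
For an RPF measure put $\lambda_x^n=\lambda_x\cdots\lambda_{\theta^{n-1}x}$, and fix points $\omega_x\in[a]$ measurably. Up to bounded factors,
\[
\mu_x(w_0=w_n=a)\asymp\rho_x(\omega_x)\,(\lambda^n_x)^{-1}Z_n(x)\,\nu_{\theta^nx}([a]).
\]
By Proposition~\ref{prop:unique} below, $\log Z_n-\log\lambda_x^n$ is therefore tight as $n\to\infty$. So essential noise means fluctuations of the Birkhoff sums of $\log\lambda$, as in \cite{MSU11}. If $\lambda\equiv1$, the noise is inessential. This is the situation of physical measures, and it explains why polynomial rates are found there.

\section{Cut Points and Coupling}

In this section the noise plays no role. We fix an invariant Gibbs state $\mu$.

\subsection{Bonds}
Fix $x$. For $k\in\Z$ and $r\ge1$ put $J_{k,r}=\Phi_k^r-\Phi_k^{r-1}$. This function depends only on $w_k,\dots,w_{k+r}$, and
\[
0\le J_{k,r}\le He^{-\alpha r},\qquad \Phi_k=\Phi_k^0+\sum_{r\ge1}J_{k,r}.
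\]
Given $w$, declare the \emph{bonds} $(k,r)$ \emph{open} independently, with probabilities $1-e^{-J_{k,r}(w)}$. The bond $(k,r)$ \emph{covers} the integers strictly between $k$ and $k+r$. A time $l$ is a \emph{cut} if $w_l=a$ and no open bond covers $l$. The \emph{part} of a configuration between $i$ and $j$ consists of its letters in $(i,j)$ and of its bonds $(k,r)$ with $i\le k<j$.

\begin{lem}\label{lem:swap}
Let $w$ and $w'$, with their bonds, be independent samples from two Gibbs measures for $x$. On the event that $i<j$ are cuts for both, exchanging their parts between $i$ and $j$ preserves the joint law. It also preserves the set of common cuts.
\end{lem}

\begin{proof}
Condition one sample on $i$ and $j$ being cuts and on everything outside its part between $i$ and $j$. A closed bond contributes a factor $e^{-J}$ and an open bond contributes $e^{-J}(e^J-1)$. Bonds contained in $(-\infty,i]$ or in $[j,\infty)$ do not involve the inner letters, and bonds covering $i$ or $j$ are closed. The factors $e^{-J}$ of all bonds that may involve inner letters cancel against the corresponding terms of the $\Phi_k$. So the conditional law of the part is proportional to
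\[
\prod_{i\le k<j}e^{\Phi_k^0}\prod\big(e^{J_{k,r}}-1\big),
\]
where the second product is over the open bonds contained in $[i,j]$. This law depends only on $x$, $i$ and $j$, which proves the first claim. The second one is clear.
\end{proof}

A \emph{meeting} of $w$ and $w'$ is a time $k$ with $w_k=w'_k=a$.

\begin{lem}\label{lem:bonds}
There are $C,c>0$ such that, given $w$, $w'$ and $t$ of their meetings, the probability that none of these is a common cut is at most $Ce^{-ct}$.
\end{lem}

\begin{proof}
Let $s_1<\dots<s_t$ be the meetings, and put $s_0=-\infty$. Let $L_i$ be the largest number of them covered by a single open bond $(k,r)$, of either sample, with $s_{i-1}\le k<s_i$. The $L_i$ are independent, and
\[
\operatorname{Prob}(L_i\ge\ell)\le2H\sum_{r>\ell}re^{-\alpha r},\qquad
\operatorname{Prob}(L_i=0)\ge\eta:=\exp\Big(-2H\sum_{r\ge1}re^{-\alpha r}\Big).
\]
Call $i$ \emph{long} if $L_i>N$. If $N$ is large enough, an exponential moment bound shows that $\sum_{i\text{ long}}L_i\le t/10$, except with probability $e^{-ct}$. Split the indices into groups of $N$ consecutive ones. For a long $i$, the interval $[i,i+L_i)$ meets at most $3L_i/N$ groups. So, for large $t$, at least $t/(2N)$ groups meet no such interval.

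Condition on the long indices and on their values $L_i$. In each of these groups, independently, all the $L_i$ vanish with probability at least $\eta^N$. When this happens, the last meeting of the group is a common cut.
\end{proof}

\subsection{Meetings}
Let $F\ni a$ be a finite set of letters. A \emph{visit} is a time $k$ with $w_k\in F$. We say that $w$ is \emph{$(F,R)$-dense} in $I=[i,i+n]$ if at most $n/50$ times in $I$ belong to runs of more than $R$ consecutive non-visits. Put $R_F=\max_{b,b'\in F}N_{b,b'}$.

\begin{lem}\label{lem:meet}
For $R\ge R_F$ there is $c=c(F,R)>0$ with the following property. For a.e.\ $x$, for all large $n$, for all $I=[i,i+n]$ with $|i|\le n$, and for any two Gibbs measures $\mu',\mu''$ for $x$,
\[
\mu'\otimes\mu''\big(w,w'\text{ are $(F,R)$-dense in $I$ and have fewer than $cn$ meetings in }I\big)\le e^{-cn}.
\]
\end{lem}

\begin{proof}
The \emph{block} of $z\in\Z$ is $[z-2R,z+2R]$, and its \emph{flanks} are $[z-2R,z-R]$ and $[z+R,z+2R]$. Call $z$ \emph{regular} if $Q_{k,l}^{bb'}(w_z=a)\ge B\eta$ for all $k$ in the left flank, all $l$ in the right flank, and all $b,b'\in F$. These finitely many numbers are positive by (A) and (D). So we can choose $\eta>0$ such that $0$ is regular with probability greater than $19/20$. By the ergodic theorem, for large $n$ at most $n/4$ times in $[-2n,2n]$ are not regular. Hence $I$ contains at least $n/(10R)$ disjoint blocks with regular centers. We fix such a family.

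A dense sequence visits both flanks of all but at most $n/(50R)$ of these blocks. So two dense sequences both do so in at least $n/(20R)$ blocks. For each sequence and each block in which it visits both flanks, let $k$ be its first visit in the left flank and $l$ its last visit in the right flank. Reveal all these times, and all the letters outside the intervals $(k,l)$. The revealed data do not depend on the letters inside these intervals. Thus, given all the letters outside one interval $(k,l)$, the law inside it is $\gamma_{k,l}$. By Lemma~\ref{lem:dist}, this law puts the letter $a$ at the center with probability at least $\eta$.

The number of meetings therefore dominates a binomial variable with at least $n/(20R)$ trials and success probability $\eta^2$. Chernoff's bound finishes the proof.
\end{proof}

Call $w$ \emph{tight} if $\lim_{q\to\infty}\limsup_{n\to\infty}\frac1n\#\{|k|\le n:w_k>q\}=0$. By Birkhoff's theorem, $\mu$-a.e.\ sequence is tight. Let $X_0$ be an invariant set of full measure on which $\sigma_*\mu_x=\mu_{\theta x}$, the measure $\mu_x$ is Gibbs and carried by tight sequences, and Lemma~\ref{lem:meet} holds for all $F$ and $R$.

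\begin{prop}\label{prop:unique}
Let $x\in X_0$.
\begin{enumerate}
\item $\mu_x$ is the only Gibbs measure for $x$ carried by tight sequences.
\item For all $i<j$ and $t\ge1$,
\begin{equation}\label{eq:beta}
\beta_x(i,j)\le\mu_x\otimes\mu_x\big(\text{fewer than $t$ meetings in }[i,j]\big)+Ce^{-ct}.
\end{equation}
Moreover, $\beta_x(0,n)\to0$.
\item $\mu_x(w_0=b)>0$ for every $b\in E$.
\end{enumerate}
In addition, $\mu$ is ergodic.
\end{prop}

\begin{proof}
Take independent samples $w,w'$ from two Gibbs measures carried by tight sequences. There is a set $F$ such that both are $(F,R_F)$-dense in $[0,n]$ and in $[-n,0]$ for all large $n$. There are only countably many $F$. So Lemma~\ref{lem:meet} and the Borel--Cantelli lemma show that there are a.s.\ infinitely many meetings in both directions. By Lemma~\ref{lem:bonds}, the same is true of common cuts.

Given a finite window, exchange the parts between the nearest common cuts to its left and to its right. By Lemma~\ref{lem:swap} this preserves the joint law, so the two measures agree on the window. This proves (1).

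For (2), let $l\le i$. If there is a common cut in $[i,j]$, exchange the parts between the last common cut before $l$ and the first common cut in $[i,j]$. This turns the pair $(w|_{[l,i]},w'|_{[j,\infty)})$ into $(w'|_{[l,i]},w'|_{[j,\infty)})$. Letting $l\to-\infty$, we see that $\beta_x(i,j)$ is at most the probability that $[i,j]$ contains no common cut. Both claims in (2) follow.

With positive probability, $w$ visits some finite set $F$ arbitrarily far away in both directions. Together with (A) and the Gibbs property, this gives (3).

Finally, let $f$ and $g$ be bounded functions of $x$ and of finitely many letters, with fiber means $\bar f$ and $\bar g$. By (2), $\int f\cdot g\circ\hat\sigma^n\,d\mu-\EE(\bar f\cdot\bar g\circ\theta^n)\to0$. So the ergodicity of $\theta$ implies that of $\mu$.
\end{proof}

\section{The Free Energy Cocycle}

Let $x,\tilde x\in X_0$ have the same background, and let their noises differ in finitely many coordinates. Then $V=\sum_k(\Phi^{\tilde x}_k-\Phi^x_k)$ is bounded. The normalization of $e^V\mu_x$ is a Gibbs measure for $\tilde x$ carried by tight sequences. Proposition~\ref{prop:unique}(1) therefore gives
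\begin{equation}\label{eq:tilt}
\mu_{\tilde x}=e^{V-D(x,\tilde x)}\mu_x,\qquad\text{where}\quad D(x,\tilde x)=\log\mu_x(e^V).
\end{equation}
It follows that $D(x,x'')=D(x,x')+D(x',x'')$.

Write $x^{k,\zeta}$ for the point $x$ with $\xi_k$ replaced by $\zeta$, and put
\[
\Delta(x)=-\int D(x,x^{0,\zeta})\,dp(\zeta).
\]
This function is bounded. By the cocycle identity, almost everywhere,
\begin{equation}\label{eq:Delta}
D(x,x^{0,\zeta})=\Delta(x^{0,\zeta})-\Delta(x),\qquad\int\Delta(x^{0,\zeta})\,dp(\zeta)=0 .
\end{equation}
The next proposition uses the martingale of Aizenman and Wehr \cite{AW90}.

\begin{prop}\label{prop:ess}
The noise is essential if and only if $\EE(\Delta\,|\,\cF_1)\not\equiv0$.
\end{prop}

\begin{proof}
Let $\tilde x$ be obtained by resampling $\xi_0,\dots,\xi_{n-1}$. Put $D_n=D(x,\tilde x)$ and $C_n=\{w_0=w_n=a\}$. By \eqref{eq:tilt},
\[
e^{D_n}\mu_{\tilde x}(C_n)=\mu_x(C_n)\,\mu_x(e^V|\,C_n).
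\]
By (B) and Lemma~\ref{lem:dist}, the last factor is comparable to $Z_n(\tilde x)/Z_n(x)$. Furthermore,
\[
\mu_x(C_n)\ge\mu_x(w_0=a)\,\mu_{\theta^nx}(w_0=a)-\beta_x(0,n).
\]
So $\log\mu_x(C_n)$ and $\log\mu_{\tilde x}(C_n)$ are tight as $n\to\infty$. Hence $D_n-\log(Z_n(\tilde x)/Z_n(x))$ is tight.

Fix the background and the noise outside $[0,n)$. By the cocycle identity, $D_n=f(\tilde x)-f(x)$ for a function $f$ of the $n$ remaining variables. Subtracting from $f$ its average over $\xi_k$ leaves $\Delta\circ\theta^k$. Revealing $\xi_0,\dots,\xi_{n-1}$ in order, we get
\[
\frac1n\EE D_n^2=\frac2n\sum_{t=1}^n\big\|\EE\big(\Delta\,\big|\,y,\ \xi_i\text{ for }i\le0\text{ or }i\ge t\big)\big\|_2^2\longrightarrow2\,\|\EE(\Delta\,|\,\cF_1)\|_2^2 .
\]
For the limit, approximate $\Delta$ in $L^2$ by functions of $y$ and of finitely many $\xi_i$. The martingale increments are bounded, so $\EE D_n^4=O(n^2)$. Hence $D_n/\sqrt n\to0$ in probability if and only if the limit above is zero.
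\end{proof}

\begin{lem}\label{lem:add}
Let $u=e(y)\,\xi_0\one_{[a]}$, where $e:Y\to\{0,1\}$ is not a.e.\ zero and $\xi_0$ is real, bounded and not a.s.\ constant. If an invariant Gibbs state exists, the noise is essential.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:unique}(3), $D(x,x^{0,\zeta})$ has the sign of $e(y)(\zeta-\xi_0)$. So \eqref{eq:Delta} gives
\[
2\,\EE(\xi_0\Delta)=\EE\int(\zeta-\xi_0)\,D(x,x^{0,\zeta})\,dp(\zeta)>0 .
\]
Since $\xi_0$ is $\cF_1$-measurable, Proposition~\ref{prop:ess} applies.
\end{proof}

\section{The Cost of a Long Excursion}

In this section and the next, the noise is essential.

\subsection{A biased resampling of the noise}
By Proposition~\ref{prop:ess}, the function $\EE(\Delta\,|\,y,\xi_{-N},\dots,\xi_0)$ is non-zero for some $N$. Let $\chi$ be a negative multiple of it with $|\chi|\le1$. Then $\chi$ has zero average over $\xi_0$, and $\EE(\chi\Delta)<0$.

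Add to the background an auxiliary i.i.d.\ sequence of uniform variables, on which nothing else depends. Let $Y_0$ be the event that the variable at time $0$ is the largest one within distance $N$. Distinct returns to $Y_0$ are more than $N$ apart, and
\[
\kappa:=-\EE(\one_{Y_0}\chi\Delta)>0 .
\]
Define
\[
\Gamma(x)=\one_{Y_0}(y)\int D(x,x^{0,\zeta})\big(1+\chi(x^{0,\zeta})\big)\,dp(\zeta).
\]
Then $|\Gamma|\le2U$, and $\EE\Gamma=-\kappa$ by \eqref{eq:Delta}. By the ergodic theorem, a.s.\ only finitely many of the events
\[
\cB_n=\Big\{x:\sum_{n/2\le k<n}\Gamma(\theta^kx)>-\frac{\kappa n}4\Big\}
\]
occur.

Fix $n\ge2$ and put $S=\{k\in[n/2,n):\theta^ky\in Y_0\}$. Let $T_t$ be the semigroup of the Markov process on $X$ in which each $\xi_k$, $k\in S$, is resampled at rate one from the law $\big(1+\chi(\theta^kx^{k,\zeta})\big)\,dp(\zeta)$. This law does not depend on any coordinate in $S$. So, for bounded $f$,
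\begin{equation}\label{eq:L}
\EE(T_tf\,|\,\cF_{n/2})=\EE(L_tf\,|\,\cF_{n/2}),\qquad L_t=\prod_{k\in S}\big(1+(1-e^{-t})\,\chi\circ\theta^k\big).
\end{equation}
For a.e.\ starting point, the process stays in $X_0$.

Using (C), fix a finite set $F\ni a$ such that $U_b\le\kappa/32$ for $b\notin F$. Put $\delta=\kappa/(32U)$ and
\[
\Omega_n=\big\{w:\#\{k\in[n/2,n):w_k\in F\}\le\delta n\big\},\qquad
\cA_n(K)=\big\{x:\mu_x(\Omega_n)\ge e^{-K}\big\}.
\]
The next lemma says that if the trajectories in $\Omega_n$ are cheap, then a small bias of the noise makes the environment atypical.

\begin{lem}\label{lem:key}
There is $c_0>0$ such that, for all $n\ge2$ and $K>0$, and with $s=16K/(\kappa n)$,
\[
c_0\one_{\cA_n(K)}\le\frac1s\int_0^sT_t\one_{\cB_n}\,dt\qquad m\text{-a.e.}
\]
\end{lem}

\begin{proof}
Let $f(x)=-\log\mu_x(\Omega_n)\ge0$. Let $v$ be the change of $\Phi_k$ when $\xi_k$ is replaced by $\zeta$. By \eqref{eq:tilt} and Jensen's inequality,
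\begin{align*}
f(x^{k,\zeta})-f(x)&=D(x,x^{k,\zeta})-\log\mu_x(e^v\,|\,\Omega_n)\\
&\le D(x,x^{k,\zeta})+2U\mu_x(w_k\in F\,|\,\Omega_n)+\frac{\kappa}{16}.
\end{align*}
Integrate against the resampling law and sum over $k\in S$. The generator $\mathcal G$ of the process then satisfies
\[
\mathcal Gf\le\sum_{n/2\le k<n}\Gamma\circ\theta^k+2U\delta n+\frac{\kappa n}{16}\le-\frac{\kappa n}8+(2U+\kappa)\,n\one_{\cB_n}.
\]
Let $x\in\cA_n(K)$, so that $f(x)\le K$. The jumps of $f$ are bounded, and Dynkin's formula gives
\[
0\le T_sf(x)\le K-\frac{\kappa ns}8+(2U+\kappa)\,n\int_0^sT_t\one_{\cB_n}(x)\,dt .
\]
Since $\kappa ns/8=2K$, the claim follows with $c_0=\kappa/(16(2U+\kappa))$.
\end{proof}

\begin{cor}\label{cor:prob}
For every $M>0$ we have $\PP\big(\cA_n(M\sqrt n)\big)\to0$.
\end{cor}

\begin{proof}
Here $s=O(n^{-1/2})$, and $\EE L_t^2\le(1+s^2)^n=O(1)$ for $t\le s$. By Lemma~\ref{lem:key}, \eqref{eq:L} and the Cauchy--Schwarz inequality, $\PP(\cA_n(M\sqrt n))=O(\PP(\cB_n)^{1/2})$.
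\end{proof}

\subsection{The almost sure estimate}
The probabilities of the $\cB_n$ need not be summable, so we argue conditionally. We use two classical facts about a filtration $(\mathcal G_k)$; see \cite{Wil91}.

\begin{itemize}
\item[(L)] (L\'evy) If $C_k\in\mathcal G_k$, then a.s.\ infinitely many $C_k$ occur if and only if $\sum_k\PP(C_k|\,\mathcal G_{k-1})=\infty$.
\item[(H)] (Hunt) If a.s.\ only finitely many of the arbitrary events $C_k$ occur, then $\PP(C_k|\,\mathcal G_k)\to0$ a.s.
\end{itemize}

\begin{lem}\label{lem:as}
For every $M>0$, almost surely,
\[
\PP\big(\cA_n(M\Lambda(n))\,\big|\,\cF_{2n}\big)<\tfrac12\quad\text{for all large $n$ of the form }2^k.
\]
\end{lem}

\begin{proof}
Let $n=2^k$, $K=M\Lambda(n)$ and $s=16K/(\kappa n)$. Consider the $\cF_{2n}$-measurable events
\[
\cA_n'=\big\{\PP(\cA_n(K)\,|\,\cF_{2n})\ge\tfrac12\big\},\qquad
\cB_n'=\big\{\PP(\cB_n|\,\cF_{2n})\ge\tfrac{c_0}4\big\}.
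\]
The process neither reads nor changes the $\xi_i$ with $i\ge n$. So $T_t$ commutes with $\EE(\cdot\,|\,\cF_{2n})$, and Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:prime}
\frac{c_0}4\one_{\cA_n'}\le\frac1s\int_0^sT_t\one_{\cB'_n}\,dt .
\end{equation}

Let $t\le s$. Under the measure $L_t\,m$, condition on $y$ and on the noise outside $S$. The variables $\chi\circ\theta^i$, $i\in S$, are then independent, take values in $[-1,1]$, and have means at most $s$. By Hoeffding's inequality, their sum exceeds $ns+2\sqrt{n\log k}$ with probability at most $k^{-2}$. Outside this event,
\[
\log L_t\le ns^2+2s\sqrt{n\log k}.
\]
The right side is bounded by a constant $\log C_M$, because $s=O\big((n\log k)^{-1/2}\big)$. This is the step which determines $\Lambda$. By \eqref{eq:L} and \eqref{eq:prime},
\[
\frac{c_0}4\,\PP(\cA_n'|\,\cF_{n/2})\le C_M\,\PP(\cB'_n|\,\cF_{n/2})+k^{-2}.
\]

Treat even and odd $k$ separately. Then $\cF_{n/2}$ is the term preceding $\cF_{2n}$ in the filtration. By (H), only finitely many $\cB_n'$ occur. By (L), the right side is a.s.\ summable over $k$. By (L) again, only finitely many $\cA'_n$ occur.
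\end{proof}

\begin{prop}\label{prop:exc}
For all $\ep,M>0$ there are $\ell_0\ge16$ and a set $G\subset X$ with $m(G)>1-\ep$ such that
\begin{equation}\label{eq:exc}
Q_{i,j}^{bb'}\Big(\#\{k\in(i,j):w_k\in F\}\le\frac\delta2(j-i)\Big)\le e^{-M\Lambda(j-i)}
\end{equation}
whenever $\theta^ix,\theta^jx\in G$, $j-i\ge\ell_0$ and $b,b'\in F$.
\end{prop}

\begin{proof}
Put $\varrho(x)=\min_{b\in F}\mu_x(w_0=b)>0$. Choose $\eta>0$ such that $G_0=\{\varrho\ge\eta\}$ has measure greater than $1-\ep/8$. By Doob's maximal inequality, the set
\[
G_1=\Big\{\inf_{t\ge0}\PP(G_0|\,\cF_t)\ge\tfrac34\Big\}
\]
has measure greater than $1-\ep/2$. We claim that, for a.e.\ $x$, the bound \eqref{eq:exc} holds with $i=0$ for all $j\ge\ell(x)$ such that $\theta^jx\in G_1$, where $\ell(x)<\infty$. The proposition then follows with $G=G_1\cap\{\ell\le\ell_0\}$ and $\ell_0$ large.

Let $n=2^k\le j<2n$. If \eqref{eq:exc} fails for $i=0$ and some $b,b'\in F$, then
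\begin{equation}\label{eq:fail}
Q_{0,j}^{bb'}(\Omega_n)>e^{-2M\Lambda(n)}.
\end{equation}
This event belongs to $\cF_{2n}$. On its intersection with $\theta^{-j}G_0$, Lemma~\ref{lem:dist} gives
\[
\mu_x(\Omega_n)\ge B^{-1}e^{-2M\Lambda(n)}\mu_x(w_0=b,\ w_j=b')\ge B^{-1}e^{-2M\Lambda(n)}\big(\eta\varrho(x)-\beta_x(0,n)\big).
\]
Let $\cC_n=\{x:\eta\varrho(x)-\beta_x(0,n)<Be^{-M\Lambda(n)}\}$. On the event \eqref{eq:fail} we have shown that
\[
\PP\big(\cA_n(3M\Lambda(n))\,\big|\,\cF_{2n}\big)\ge\PP(\theta^{-j}G_0|\,\cF_{2n})-\PP(\cC_n|\,\cF_{2n}).
\]
The first term on the right is at least $3/4$ if $\theta^jx\in G_1$. By Proposition~\ref{prop:unique}, only finitely many $\cC_n$ occur, so the second term tends to zero by (H). For large $n$ this contradicts Lemma~\ref{lem:as}, and the claim is proved.
\end{proof}

\section{The Rate of Mixing}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $M>0$ and put $\delta_1=\delta/2$. Take $G$ and $\ell_0$ from Proposition~\ref{prop:exc} with $\ep=\delta_1/900$. A time $k$ is \emph{good} if $\theta^kx\in G$, and \emph{bad} otherwise. By the ergodic theorem, for a.e.\ $x$ and all large $t$,
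\begin{equation}\label{eq:bad}
\#\{\text{bad times in }[-3t,3t]\}\le\delta_1t/100 .
\end{equation}

Since $\mu$ is ergodic and $\mu_x(w_0=a)>0$, almost every $w$ has infinitely many visits at good times in both directions. A \emph{gap} of $w$ is an interval $J=[i,j]$ between two consecutive such visits. Write $|J|=j-i$. An interval $J$ is \emph{light} if its interior contains at most $\delta_1|J|$ bad times, and \emph{heavy} otherwise.

Inside a gap, all visits occur at bad times. So let $J$ be light with $|J|\ge\ell_0$. By Lemma~\ref{lem:dist} and \eqref{eq:exc}, the conditional probability that $J$ is a gap, given the letters outside its interior, is at most $Be^{-M\Lambda(|J|)}$. Distinct gaps have disjoint interiors. Successive conditioning therefore gives, for distinct light intervals $J_1,\dots,J_q$ of length at least $\ell_0$,
\begin{equation}\label{eq:peierls}
\mu_x(J_1,\dots,J_q\text{ are gaps})\le\prod_{l=1}^qBe^{-M\Lambda(|J_l|)} .
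\end{equation}

Let $I=[i,i+n]$ with $|i|\le n$, where $n$ is large. Let $R\ge\max(\ell_0,R_F)$ be a constant to be chosen. We distinguish three kinds of gaps which meet $I$ and are longer than $R$.

\smallskip
\emph{Gaps of length $\ell>n$.} These lie in $[-3\ell,3\ell]$, so they are light by \eqref{eq:bad}. The probability that there is one is at most
\[
\sum_{\ell>n}3\ell Be^{-M\Lambda(\ell)}\le e^{-M\Lambda(n)/2}.
\]

\emph{Heavy gaps of length at most $n$.} These lie in $[-3n,3n]$. By \eqref{eq:bad}, their total length is at most $n/100$.

\smallskip
\emph{Light gaps of length in $(R,n]$.} Let $W$ be their total length, and put $\tau=M\Lambda(n)/(2n)$. Since $\Lambda(\ell)/\ell$ decreases, $\tau\ell\le M\Lambda(\ell)/2$ for $R<\ell\le n$. Write
\[
e^{\tau W}=\prod_J\Big(1+(e^{\tau|J|}-1)\one_{\{J\text{ is a gap}\}}\Big),
\]
where $J$ runs over the light intervals meeting $I$ with $R<|J|\le n$. Expanding the product and using \eqref{eq:peierls}, we obtain
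\[
\mu_x(e^{\tau W})\le\exp\Big(6n\tau B\sum_{\ell>R}\ell\,e^{-M\Lambda(\ell)/2}\Big)\le e^{\tau n/200},
\]
provided that $R$ is large enough. This choice of $R$ does not depend on $x$ or $n$. By Markov's inequality, $\mu_x(W>n/100)\le e^{-M\Lambda(n)/400}$.

\smallskip
Every run of more than $R$ non-visits lies in a gap longer than $R$. Hence
\[
\mu_x\big(w\text{ is not $(F,R)$-dense in }I\big)\le2e^{-M\Lambda(n)/400}.
\]
Lemma~\ref{lem:meet} and \eqref{eq:beta} now give, for some $c'>0$ and all large $n$,
\[
\max_{|i|\le n}\beta_x(i,i+n)\le4e^{-M\Lambda(n)/400}+e^{-c'n}.
\]
Since $M$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
Choose a bounded interval $I$ such that the law of $g_0$ conditioned on $I$ is not a point mass. We may write $g_k=e_k\xi_k+(1-e_k)g_k'$ with three independent i.i.d.\ sequences. Here $e_k\in\{0,1\}$, the variable $\xi_k$ has the conditioned law, and $e_k=1$ with the probability that $g_0\in I$. Put $(e_k)$ and $(g'_k)$ in the background, and let $u=e_0\xi_0\one_{[a]}$. Then (A)--(D) hold, and the Gibbs state lifts to the enlarged base. Lemma~\ref{lem:add} and Theorem~\ref{thm:main} apply.
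\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
In view of Lemma~\ref{lem:add}, the noise is essential in both cases. Since $u$ vanishes off $F$, Corollary~\ref{cor:prob} holds for the given set $F$.

Suppose that $P\le P^*$. By superadditivity, $\EE\log Z_n\le nP$. By (A), it follows that $\EE\log Z_{0,n}^{bb'}\le nP+O(1)$ for $b,b'\in F$. The Efron--Stein inequality gives $\operatorname{Var}(\log Z^{bb'}_{0,n})=O(n)$. So there is $C'$ such that $Z_{0,n}^{bb'}\le e^{nP^*+C'\sqrt n}$ with probability at least $3/4$.

Take a large $n$ with $Z_n^*\ge e^{nP^*-C\sqrt n}$. Choose $b,b'\in F$ such that the words from $b$ to $b'$ carry at least the fraction $(\#F)^{-2}$ of $Z_n^*$. These words belong to $\Omega_n$, and the noise changes their weights by a factor of at least $e^{-U}$. Hence
\[
\mu_x(\Omega_n)\ge\frac{e^{-U}}{B(\#F)^2}\,\mu_x(w_0=b,\ w_n=b')\,\frac{Z_n^*}{Z_{0,n}^{bb'}} .
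\]
By Proposition~\ref{prop:unique}, the logarithm of the middle factor is tight. So $\PP\big(\cA_n((C+C'+1)\sqrt n)\big)\ge1/2$ for infinitely many $n$. This contradicts Corollary~\ref{cor:prob}.
\end{proof}

\section{Optimality of the Rate}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $n_j=2^{j^2}$. Choose a non-decreasing sequence $\omega_j\to\infty$ such that, for large $j$,
\[
\omega_j\le\log j\qquad\text{and}\qquad13\,\omega_j\le\inf_{n\ge n_j/4}M_n .
\]
Choose disjoint finite sets $\mathcal J_1,\mathcal J_2,\dots$ of integers $j\ge3$ such that $e^{\omega_j/2}\ge i^2$ for $j\in\mathcal J_i$, and $1\le\sum_{j\in\mathcal J_i}1/j\le2$. Let $\mathcal J$ be their union, and put $p_j=1/(i^2j)$ for $j\in\mathcal J_i$. Then
\begin{equation}\label{eq:pj}
p_j\le\frac1j,\qquad\sum_{j\in\mathcal J}p_j<\infty,\qquad\sum_{j\in\mathcal J}p_je^{\omega_j/2}=\infty .
\end{equation}

\emph{The system.} Let $Y=\varprojlim\Z/n_j\Z$ be the odometer, with $\theta y=y+1$. A \emph{$j$-block} is an interval $[k,k+n_j)$ with $y+k\equiv0\bmod n_j$. The alphabet is $\{0\}\cup\mathcal J$, and $a=0$. Let $A_{bb'}(y)=1$ if and only if $b=b'$ or $y+1\equiv0\bmod n_{\max(b,b')}$. The admissible sequences are exactly the tilings of $\Z$ by blocks, each $j$-block of the tiling being filled with the letter $j$. Let $\varphi=0$ on $[0]$ and $\varphi=n_j^{-1}\log W_j$ on $[j]$, where the $W_j>0$ are chosen below. Conditions (A), (B) and (D) hold.

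A tile $\{k\}$ has weight $e^{g_k}$, and a $j$-tile with $j\in\mathcal J$ has weight $W_j$. Put $W_j=0$ for the other $j\ge1$. The total weight $Z_I$ of the tilings of a $j$-block $I$ satisfies
\[
Z_I=e^{V_I}+W_j,\qquad V_I=\sum_{I'}\log Z_{I'},
\]
where $I'$ runs over the $(j-1)$-blocks in $I$. The functions $V_I$ and $\log Z_I$ of $(g_k)_{k\in I}$ have partial derivatives in $(0,1]$. So they are $\sqrt{n_j}$-Lipschitz and have continuous laws. Inductively, for $j\in\mathcal J$, define $v_j$ and $W_j$ by
\[
\PP(V_I\le v_j)=p_j,\qquad W_j=e^{v_j-j}.
\]
Then $q_I:=W_j/Z_I$ satisfies $\EE q_I\le p_j+e^{-j}$.

\smallskip
\emph{The Gibbs state.} Mark all singletons, and mark every other block $I$ independently with probability $q_I$. By \eqref{eq:pj}, for a.e.\ $x$ each time lies a.s.\ in finitely many marked blocks. The maximal marked blocks form a tiling. Let $\mu_x$ be its law. The resulting measure $\mu$ is invariant.

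Let $I$ be a $j$-block and let $k\in I$. The event that no larger block containing $I$ is marked is $\{w_k\le j\}$. Given this event, an induction on $j$ shows that the tiling of $I$ is independent of the rest, with law proportional to the weights. For a.e.\ $y$, every finite interval is contained in all sufficiently large blocks around its left endpoint. Hence $\mu_x$ is a Gibbs measure.

Let $I_j$ be the $j$-block containing $0$. The event $\{w_k=0\}$ says that no block of level at least one containing $k$ is marked. So, if $n\in I_j$,
\begin{equation}\label{eq:cov}
\begin{aligned}
\Cov_{\mu_x}(\one_{[0]},\one_{[0]}\circ\sigma^n)&=\mu_x(w_0=0)\,\mu_x(w_n=0)\Big(\prod_{I\ni0,n}\frac1{1-q_I}-1\Big)\\
&\ge\mu_x(w_0=0)\,\mu_x(w_n=0)\,q_{I_j},
\end{aligned}
\end{equation}
where the product is over blocks of level at least one.

\smallskip
\emph{Cheap blocks.} Let $\mathcal N$ be the standard normal distribution function. For $j\in\mathcal J$ write $p_j=\mathcal N(-t_j)$, and put
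\[
h_j=\omega_j/\sqrt{\log j},\qquad r_j=h_j\sqrt{n_j}.
\]
For large $j$ we have $t_j\ge\sqrt{\log j}\ge h_j$. The Gaussian isoperimetric inequality \cite{Bor75} says that an $L$-Lipschitz function $V$ with $\PP(V\le v)=\mathcal N(-t)$ satisfies $\PP(V\le v+Lh)\ge\mathcal N(h-t)$. Therefore
\[
\PP(V_{I_j}\le v_j+r_j\,|\,y)\ge\mathcal N(h_j-t_j)\ge e^{t_jh_j-h_j^2/2}\,p_j\ge e^{\omega_j/2}p_j .
\]

Let $V'_j$ be $V_{I_j}$ with the term $\log Z_{I_{j-1}}$ replaced by its mean. Given $y$, the $V_j'$ are independent. By Gaussian concentration,
\[
\PP\big(|V_j'-V_{I_j}|>r_j\,\big|\,y\big)\le2\exp\big(-r_j^2/(2n_{j-1})\big),
\]
which is summable. The events that $0$ lies in the left half of $I_j$ depend only on $y$, are independent, and have probability $1/2$. So, by \eqref{eq:pj}, for a.e.\ $y$ the sum of $\PP(V_j'\le v_j+2r_j\,|\,y)$ over these $j\in\mathcal J$ diverges. The two Borel--Cantelli lemmas show that a.s.\ there are infinitely many $j\in\mathcal J$ with $[0,n_j/2]\subset I_j$ and $V_{I_j}\le v_j+3r_j$. For such $j$,
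\[
q_{I_j}\ge\tfrac12e^{-3r_j-j}.
\]

Choose $\eta>0$ with $\PP(\mu_x(w_0=0)\ge\eta)>9/10$. By the ergodic theorem, for every large $j$ there is $n\in[n_j/4,n_j/2]$ with $\mu_x(w_n=0)\ge\eta$. Since $\log\log n\sim2\log j$, we have $r_j\le4\omega_j\Lambda(n)$. By \eqref{eq:cov}, for infinitely many such $n$ the covariance is at least
\[
e^{-13\omega_j\Lambda(n)}\ge e^{-M_n\Lambda(n)}.\qedhere
\]
\end{proof}

\end{document}
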